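\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MQ}{\mathcal{Q}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Explicit constructions of well-behaved Beurling number systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down a discrete Beurling number system with $\psi(x)=x+O(\log^{2}x)$ and $N(x)=ax+O(x^{1/2+\eps})$. Unconditional examples combining the Riemann hypothesis with a power saving for the integers were previously available only through probabilistic existence proofs. More generally, we give an explicit $[\alpha,\beta]$-system for all $0\le\alpha<1$ and $1/2\le\beta<1$, and explicit systems for which the remainder in Landau's abstract prime number theorem is attained. The main tool is a deterministic substitute for the random approximation of Diamond, Montgomery, and Vorhauer.
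\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

A system of generalized primes in the sense of Beurling \cite{Beurling} is a sequence $\MP$ of real numbers $1<p_{1}\le p_{2}\le\dotsb$ tending to infinity. Its generalized integers are the formal finite products of the $p_{j}$. We write $\pi_{\MP}(x)$ and $N(x)$ for the number of generalized primes and integers up to $x$, and we put
\[
	\psi(x)=\sum_{p_{j}^{\nu}\le x}\log p_{j},\qquad \zeta_{\MP}(s)=\prod_{j}\bigl(1-p_{j}^{-s}\bigr)^{-1},\qquad s=\sigma+\I t.
\]

By Landau's method \cite{Landau}, an estimate $N(x)=ax+O(x^{\theta})$ with $a>0$ and $\theta<1$ implies $\psi(x)=x+O\bigl(x\exp(-c\sqrt{\log x})\bigr)$. Diamond, Montgomery, and Vorhauer \cite{DMV} proved that for $\theta>1/2$ only the value of $c$ can be improved. Systems with a power saving in both counting functions are therefore special, and they are called \emph{well-behaved}. Following Hilberdink \cite{Hilberdink}, $\MP$ is an \emph{$[\alpha,\beta]$-system} if for some $a>0$ each of the estimates
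\[
	\psi(x)=x+O(x^{\alpha+\eps}),\qquad N(x)=ax+O(x^{\beta+\eps})
\]
holds for all $\eps>0$ and for no $\eps<0$. The system satisfies the Riemann hypothesis (RH) if $\alpha\le1/2$. Hilberdink proved that
\begin{equation}
\label{eq: Hilberdink}
	\max(\alpha,\beta)\ge 1/2
\end{equation}
for every $[\alpha,\beta]$-system.

When this notion was introduced, all examples were conditional. Zhang \cite{Zhang} then proved that there is a system with $\max(\alpha,\beta)=1/2$. Broucke and Vindas \cite{BV} obtained a $[0,1/2]$-system, and Broucke, Debruyne, and R\'ev\'esz \cite{BDR} obtained $[\alpha,\beta]$-systems for all $0\le\alpha<1$ and $1/2\le\beta<1$. These papers, like \cite{DMV}, select the primes at random and show that infinitely many exponential sum estimates hold almost surely. They do not identify any particular sequence for which the estimates hold.

This leaves the problem of exhibiting a well-behaved system which satisfies RH, and to our knowledge none has been given. For the ordinary primes this is RH itself; the recent preprint \cite{OpenAI} yields $\alpha\le7/8$. The other obvious candidate is the sequence obtained by inverting the logarithmic integral. Its primes are as regular as one could wish, but we know of no power saving for its integers. Regularity of the primes cannot provide one by itself, as there are systems with $\alpha=0$ and $\beta=1$ \cite{BDV}.

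In this note we solve the problem. To a function $F$ and a parameter $\kappa$ we attach, by formula \eqref{eq: the primes} below, a sequence $\MP(F,\kappa)$. The formula involves only the integer parts of certain values of $F$ and the list of ordinary primes. Let
\[
	\li(x)\coloneqq\sum_{n=1}^{\infty}\frac{(\log x)^{n}}{n\cdot n!\,\zeta(n+1)},
\]
where $\zeta$ is Riemann's zeta function.

\begin{theorem}
\label{th: RH}
The sequence $\MP(\li,1/2)$ is a $[0,1/2]$-system. More precisely, for some $a>0$ and every $\eps>0$,
\[
	\psi(x)=x+O(\log^{2}x),\qquad N(x)=ax+O(x^{1/2+\eps}),\qquad M(x)=O(x^{1/2+\eps}),
\]
where $M$ is the summatory function of the M\"obius function of the system.
\end{theorem}

The same formula gives the whole unconditional range of \cite{BDR}, as well as explicit examples of the kind found in \cite{DMV}.

\begin{theorem}
\label{th: alpha beta}
For all $0\le\alpha<1$ and $1/2\le\beta<1$, the sequence $\MP_{\alpha,\beta}$ defined in Section \ref{sec: well-behaved} is an $[\alpha,\beta]$-system.
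\end{theorem}

\begin{theorem}
\label{th: oscillation}
Let $2/3<\theta<1$, and let $F$ be given by \eqref{eq: DMV template}. For some $a,c>0$, the system $\MP(F,2/3)$ satisfies
\[
	N(x)=ax+O(x^{\theta}),\qquad \psi(x)=x+\Omega\bigl(x\exp(-c\sqrt{\log x})\bigr).
\]
\end{theorem}

The construction can be summarized as follows. We cut the logarithmic axis into short cells. The number of points required in a cell is written as a sum of ordinary primes, and each summand $q$ is represented by $q$ equally spaced points. Such a progression can be told apart from the uniform distribution only at frequencies near the multiples of $q$. We rotate the primes from cell to cell, and then the inequality $\sum_{q\mid m}\log q\le\log|m|$ shows that few progressions resonate at the same time. The resulting bound is linear in $\log|t|$, which is just enough to survive the passage from $\log\zeta_{\MP}$ to $\zeta_{\MP}$.

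Using fractions with prime denominators to get small Fourier coefficients is a known idea. It underlies Kaufman's explicit Salem sets \cite{Kaufman}, the thin sets of Ajtai, Iwaniec, Koml\'os, Pintz, and Szemer\'edi \cite{AIKPS}, and the explicit constructions for Tur\'an's power sum problem in \cite{BDFKK}. Here it has to be combined with a prescribed counting function, an error $O(\log x)$ in that function, and uniformity in all real frequencies.

The random method remains stronger in some respects. It requires no smoothness of $F$, it gives $\exp\bigl(c(\log x)^{2/3}\bigr)$ in place of our factor $x^{\eps}$ \cite{BV}, and it covers $1/2<\theta\le2/3$ in Theorem \ref{th: oscillation}. We do not treat systems with $\beta<1/2$.

\section{Preliminaries}
\label{sec: preliminaries}

By a \emph{template} we mean an unbounded function $F(x)=\int_{1}^{x}f(v)\dif v$ whose density $f$ is non-negative, bounded, right-continuous, and locally of bounded variation. We call it \emph{tame} if $f$ is continuously differentiable on each interval $[\e^{k},\e^{k+1})$, $k=0,1,\dotsc$, with $f'(v)\ll1/v$ uniformly in $k$. Implied constants may depend on the template and on fixed parameters, but not on $x$, $t$, or $k$.

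We compare a system $\MP$ with a template by means of
\[
	J(x,t)\coloneqq\sum_{p_{j}\le x}p_{j}^{-\I t}-\int_{1}^{x}v^{-\I t}\dif F(v),\qquad
	R(s)\coloneqq\int_{1}^{\infty}x^{-s}\dif\bigl(\pi_{\MP}(x)-F(x)\bigr).
\]
The route from $J$ to $N$ is that of \cite{DMV,Zhang}, except that the bounds available there grow like $\sqrt{\log|t|}$. The first lemma shows that $\log|t|$ suffices.

\begin{lemma}
\label{lem: R}
Suppose that for some $\kappa\in[1/2,1)$,
\begin{equation}
\label{eq: J bound}
	J(x,t)\ll x^{\kappa}\log x\,\log(x+|t|),\qquad x\ge2,\quad t\in\mathbb{R}.
\end{equation}
Then $R(s)$ converges and is holomorphic for $\sigma>\kappa$. For each $\sigma_{0}\in(\kappa,1)$ there is $\mu<1$ such that $R(s)\ll\log^{\mu}(|t|+3)$ for $\sigma_{0}\le\sigma\le2$.
\end{lemma}

\begin{proof}
The case $t=0$ of \eqref{eq: J bound} gives the first assertion, and also $\pi_{\MP}(x)\ll x$. Fix $\kappa'\in(\kappa,\sigma_{0})$ and put $L=\log(|t|+3)$. For $x\ge1$ and $0<\mu<1$ we have
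\[
	J(x,t)\ll\min\bigl(x,\,x^{\kappa'}L\bigr)\le x^{1-\mu(1-\kappa')}L^{\mu}.
\]
Take $\mu$ so close to $1$ that the exponent of $x$ is less than $\sigma_{0}$, and insert this bound in $R(s)=\sigma\int_{1}^{\infty}J(x,t)x^{-\sigma-1}\dif x$.
\end{proof}

Let $\Pi(x)=\sum_{\nu\ge1}\pi_{\MP}(x^{1/\nu})/\nu$. If $\pi_{\MP}(x)\ll x$, then for $\sigma>1$
\begin{equation}
\label{eq: log zeta}
	\log\zeta_{\MP}(s)=\int_{1}^{\infty}x^{-s}\dif\Pi(x)=\int_{1}^{\infty}x^{-s}\dif F(x)+R(s)+\sum_{j}\sum_{\nu\ge2}\frac{p_{j}^{-\nu s}}{\nu}.
\end{equation}
The double sum is holomorphic and bounded in every half plane $\sigma\ge\sigma_{0}>1/2$.

\begin{lemma}
\label{lem: Perron}
Let $A$ be non-decreasing and zero on $(-\infty,1)$, and let $\Phi(s)=\int_{1^{-}}^{\infty}x^{-s}\dif A(x)$ converge for $\sigma>1$. Let $0<\sigma_{0}<1$, and suppose that $\Phi(s)-a/(s-1)$ is holomorphic for $\sigma\ge\sigma_{0}$. Suppose also that $\Phi(s)\ll|t|$ for $\sigma_{0}\le\sigma\le2$, $|t|\ge1$, and that
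\[
	\int_{T}^{2T}|\Phi(\sigma_{0}+\I t)|\dif t\ll T^{1+\eps},\qquad T\ge1,
\]
for every $\eps>0$. Then $A(x)=ax+O(x^{\sigma_{0}+\eps})$ for every $\eps>0$.
\end{lemma}

\begin{proof}
We apply Perron's formula for $\int A$ on the line $\sigma=2$ and move to $\sigma=\sigma_{0}$. For $y\ge1$ this gives
\[
	\int_{y}^{y+1}A(v)\dif v=a\Bigl(y+\frac12\Bigr)+\frac{1}{2\pi\I}\int_{\sigma_{0}-\I\infty}^{\sigma_{0}+\I\infty}\Phi(s)\frac{(y+1)^{s+1}-y^{s+1}}{s(s+1)}\dif s.
\]
The fraction in the integrand is $\ll y^{\sigma_{0}}\min(1/|s|,\,y/|s|^{2})$. Summing over dyadic ranges of $|t|$, we find that the integral is $O(y^{\sigma_{0}+\eps})$. Now take $y=x-1$ and $y=x$, and use the monotonicity of $A$.
\end{proof}

We finally record some facts about $\li$ and about
\[
	\Li(x)\coloneqq\int_{1}^{x}\frac{1-v^{-1}}{\log v}\dif v=\sum_{n=1}^{\infty}\frac{(\log x)^{n}}{n\cdot n!};
\]
compare \cite[Section 2]{BDR}. The two series show that $\Li(x)=\sum_{\nu\ge1}\li(x^{1/\nu})/\nu$. Since $0<1-1/\zeta(n+1)\ll2^{-n}$, they also show that $\Li-\li$ is non-decreasing and $O(\sqrt{x})$. For $0<z\le1$, the first two derivatives of $u\mapsto\li(\e^{zu})$ lie between $0$ and $\e^{u}$, so that $\li(x^{z})$ is a tame template. Moreover,
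\begin{equation}
\label{eq: Li}
	\int_{1}^{\infty}x^{-s}\dif\Li(x^{z})=\log\frac{s}{s-z}\quad(\sigma>1),\qquad
	\int_{1}^{x}\log v\dif\Li(v^{z})=\frac{x^{z}-1}{z}-\log x.
\end{equation}

\section{The construction}
\label{sec: construction}

Let $F$ be a template and $1/2\le\kappa<1$. Put $H(u)=F(\e^{u})$ and $h(u)=\e^{u}f(\e^{u})$. For each integer $k\ge0$ we divide $[k,k+1)$ into $D_{k}\coloneqq\lceil\e^{\kappa k}\rceil$ \emph{cells}, and we assign an integer to each of them:
\[
	I_{k,b}\coloneqq\Bigl[k+\frac{b}{D_{k}},\,k+\frac{b+1}{D_{k}}\Bigr),\qquad
	n_{k,b}\coloneqq\Bigl\lfloor H\Bigl(k+\frac{b+1}{D_{k}}\Bigr)\Bigr\rfloor-\Bigl\lfloor H\Bigl(k+\frac{b}{D_{k}}\Bigr)\Bigr\rfloor,
\]
where $0\le b<D_{k}$. As $f$ is bounded and $\kappa\ge1/2$,
\begin{equation}
\label{eq: size n}
	0\le n_{k,b}\ll\e^{(1-\kappa)k}\le D_{k}.
\end{equation}

For $i\ge0$, let $r_{i}$ be the number of ordinary primes in $(2^{i},2^{i+1}]$. By Chebyshev's theorems, $r_{i}\ge1$ and $r_{i}\gg2^{i}/(i+1)$. Number these primes in increasing order from $0$ to $r_{i}-1$, and let $q_{i}(b)$ be the one whose number is congruent to $b$ modulo $r_{i}$. Put also $q_{-1}(b)=1$. We expand $n_{k,b}$ greedily in the increasing sequence $(q_{i}(b))_{i\ge-1}$, always subtracting the largest term that fits:
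\[
	n_{k,b}=\sum_{i\ge-1}c_{i}(k,b)\,q_{i}(b).
\]
The digits satisfy $c_{i}q_{i}<q_{i+1}$. Hence $c_{i}\le3$ for all $i$. Since $q_{0}=2$, $q_{1}=3$, and $q_{2}\le7$, we also have $c_{-1}\le1$ and $c_{i}<q_{i}$ for $i\ge0$.

We define $\MP(F,\kappa)$ to consist of the numbers
\begin{equation}
\label{eq: the primes}
	\exp\biggl(k+\frac{1}{D_{k}}\Bigl(b+\frac{j+c/\sqrt{10}}{q_{i}(b)}\Bigr)\biggr),
\end{equation}
where the integers $k,b,i,c,j$ range over
\[
	k\ge0,\qquad 0\le b<D_{k},\qquad i\ge-1,\qquad 1\le c\le c_{i}(k,b),\qquad 0\le j<q_{i}(b).
\]
For fixed $k,b,i,c$, the logarithms of these numbers form a \emph{progression of order} $q_{i}(b)$ in the interior of $I_{k,b}$. That cell receives $n_{k,b}$ points in total, which make up $O(k+1)$ progressions. The numbers \eqref{eq: the primes} are distinct. Indeed, as $\sqrt{10}$ is irrational, a point of a given cell determines the reduced fraction $c/q_{i}(b)$, and hence $c$, $i$, and $j$.

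\begin{theorem}
\label{th: approximation}
For $\MP=\MP(F,\kappa)$, all $x\ge2$, and all real $t$,
\begin{equation}
\label{eq: approximation}
	J(x,t)\ll x^{\kappa}\log x\,\log(x+|t|)+\int_{1}^{x}v^{1-\kappa}\,|\mathrm{d}f(v)|.
\end{equation}
If $F$ is tame, then \eqref{eq: J bound} holds, and $\pi_{\MP}(x)=F(x)+O(\log x)$ for $x\ge1$.
\end{theorem}

We first consider a single progression.

\begin{lemma}
\label{lem: progression}
Uniformly for integers $q\ge1$, for $0<\omega<1$, and for real $\tau$,
\[
	\sum_{j=0}^{q-1}\e^{-2\pi\I\tau(j+\omega)/q}-q\int_{0}^{1}\e^{-2\pi\I\tau y}\dif y
	\ll1+\sum_{\substack{m\ne0,\ q\mid m\\ |m-\tau|\le q/2}}\frac{q}{1+|m-\tau|}.
\]
\end{lemma}

\begin{proof}
The left-hand side vanishes for $\tau=0$. If $0<|\tau|\le q/2$, put $\xi=2\pi\tau/q$. The left-hand side then equals
\[
	\bigl(1-\e^{-2\pi\I\tau}\bigr)\Bigl(\frac{\e^{-\I\xi\omega}}{1-\e^{-\I\xi}}-\frac{1}{\I\xi}\Bigr).
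\]
This is uniformly bounded for $|\xi|\le\pi$, because the poles at $\xi=0$ cancel. If $|\tau|>q/2$, the integral term has modulus at most $q/(\pi|\tau|)<1$. A multiple $m$ of $q$ nearest to $\tau$ is non-zero, and the geometric sum has modulus at most $\min\bigl(q,\,q/(2|m-\tau|)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: approximation}]
Fix $k$, and write $D=D_{k}$ and $\tau=t/(2\pi D)$. We begin by comparing the points in each cell with a uniform distribution of the same mass. Let
\[
	S_{k}\coloneqq\sum_{b=0}^{D-1}\,\biggl|\sum_{\substack{p\in\MP\\ \log p\in I_{k,b}}}p^{-\I t}-n_{k,b}D\int_{I_{k,b}}\e^{-\I tu}\dif u\biggr|.
\]
Up to a factor of modulus one, the expression inside the absolute value is a sum of the differences in Lemma \ref{lem: progression}, one for each progression in the cell. Let $U(q)$ be the number of progressions of order $q$ in $[k,k+1)$. By \eqref{eq: size n}, all orders are at most $Q\coloneqq CD$, for a constant $C\ge2$. There are $O((k+1)D)$ progressions in all, and each one of order $1$ contributes $O(1)$. Thus
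\begin{equation}
\label{eq: S_k}
	S_{k}\ll(k+1)D+\sum_{\substack{m\ne0\\ |m-\tau|\le Q}}\frac{1}{1+|m-\tau|}\sum_{\substack{q\mid m\\ q\le Q\text{ prime}}}q\,U(q).
\end{equation}
A prime $q\in(2^{i},2^{i+1}]$ can be used only when $b$ lies in one residue class modulo $r_{i}$, and then at most three times. For $q\le Q$ this gives
\[
	q\,U(q)\le3q\Bigl(\frac{D}{r_{i}}+1\Bigr)\ll D\log q.
\]
The inner sum in \eqref{eq: S_k} is therefore $\ll D\log|m|$, and we obtain
\begin{equation}
\label{eq: S_k bound}
	S_{k}\ll(k+1)D+D\log Q\,\log(Q+|\tau|)\ll\e^{\kappa k}(k+1)\log\bigl(\e^{k+1}+|t|\bigr).
\end{equation}

Next we compare the uniform distribution with $h$. Let $I=I_{k,b}$, and let $V_{I}$ be the variation of $f(\e^{u})$ on $I$. Since $n_{k,b}$ differs from $\int_{I}h$ by at most $1$,
\begin{equation}
\label{eq: cell}
	\int_{I}|h(u)-n_{k,b}D|\dif u\le1+\frac{\osc_{I}h}{D}\ll1+\frac{\e^{k}}{D^{2}}+\frac{\e^{k}}{D}V_{I}\ll1+\e^{(1-\kappa)k}V_{I}.
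\end{equation}
We sum \eqref{eq: S_k bound} over $k\le\log x$, and \eqref{eq: cell} over the $O(x^{\kappa})$ cells contained in $[0,\log x]$. The remaining incomplete cell contributes $O(x^{1-\kappa})$ to $J(x,t)$, by \eqref{eq: size n}. This proves \eqref{eq: approximation}.

Now let $F$ be tame. The variation of $f$ on $[\e^{k},\e^{k+1}]$ is then bounded, so the last term of \eqref{eq: approximation} is $O(x^{1-\kappa})$ and \eqref{eq: J bound} follows. Also $V_{I}\ll1/D$, so the integral in \eqref{eq: cell} is bounded. If $u_{0}$ is the left endpoint of $I$, then $\pi_{\MP}(\e^{u_{0}})=\lfloor H(u_{0})\rfloor$. For $u\in I$, a progression of order $q$ in $I$ has $qD(u-u_{0})+O(1)$ points in $[u_{0},u]$. Hence
\[
	\pi_{\MP}(\e^{u})=H(u_{0})+n_{k,b}D(u-u_{0})+O(k+1)=H(u)+O(k+1).
\]
This gives the last assertion for $x\ge p_{1}$. For $1\le x<p_{1}$ it holds because $F(x)\ll\log x$ there.
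\end{proof}

Gonek, Graham, and Lee \cite{GGL} formulated a Lindel\"of hypothesis for general sequences, which asks for square root cancellation in $J(x,t)$. Broucke and Weish\"aupl \cite{BW} proved that suitable random sequences satisfy it almost surely. The simplest template already gives an explicit example.

\begin{corollary}
\label{cor: Lindelof}
Let $\lambda_{1}<\lambda_{2}<\dotsb$ be the elements of $\MP(x-1,1/2)$. Then $\lambda_{n}=n+O(\log2n)$, and for $x\ge2$ and all real $t$
\[
	\sum_{\lambda_{n}\le x}\lambda_{n}^{-\I t}=\frac{x^{1-\I t}}{1-\I t}+O\bigl(\sqrt{x}\,\log x\,\log(x+|t|)\bigr).
\]
The series $\sum\lambda_{n}^{-s}$ continues meromorphically to $\sigma>0$, and it is $O(\log^{3}|t|)$ for $\sigma=1/2$, $|t|\ge2$.
\end{corollary}

\begin{proof}
Only the last sentence is not contained in Theorem \ref{th: approximation}. The series equals $1/(s-1)+R(s)$, and $R$ converges for $\sigma>0$ since $J(x,0)\ll\log x$. On $\sigma=1/2$ we split $R$ at $X=|t|^{3}$ and integrate by parts. The range $x\le X$ contributes $O(\log^{3}|t|)$ by \eqref{eq: J bound}, and the range $x>X$ contributes $O(|t|X^{-1/2}\log X)$.
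\end{proof}

\begin{remark}
With a less direct rule one can have $\pi_{\MP}=F+O(1)$ for tame $F$, as in \cite{BV}. For fixed $k$, treat the cells from left to right. Let $n$ be the odd one of $n_{k,b}$ and $n_{k,b}-1$. Among the triples of primes with sum $n$, if there are any, take the lexicographically first which minimizes the largest number of previous uses of its members. Insert the three corresponding progressions. By Vinogradov's three primes theorem only $O(1)$ points remain, and we put these at the centre of the cell, allowing repetitions.

For large $n$ there are $\gg n^{2}/\log^{3}n$ triples, and a given prime lies in $O(n/\log n)$ of them. At most $3D/Y$ primes have been used more than $Y$ times. Some triple avoids all of these if $Y$ is a large constant times $D(\log n)^{2}/n$. Since also $U(q)\le3D$, which covers bounded $n$, we get $q\,U(q)\ll(k+1)^{2}D$ for every prime $q$. By \eqref{eq: S_k}, the bound \eqref{eq: approximation} then holds with $\log^{3}x$ in place of $\log x$.
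\end{remark}

\section{The well-behaved examples}
\label{sec: well-behaved}

Let $0\le\alpha<1$ and $1/2\le\beta<1$. As in \cite[Section 3]{BDR}, we insert a real pole or zero by adding or subtracting a term $\li(x^{z})$. Put $z=\min(\alpha,\beta)$, and let $\delta=1$ if $\alpha>\beta$ and $\delta=0$ otherwise. We set
\[
	F(x)\coloneqq\li(x)+\li(x^{z})-\delta\li(x^{\alpha}),\qquad
	E(s)\coloneqq\frac{s}{s-1}\cdot\frac{s}{s-z}\cdot\Bigl(\frac{s-\alpha}{s}\Bigr)^{\delta}.
\]
As a power series in $\log x$, the function $F$ has positive coefficients. It is thus a tame template.

If $\beta\le\max(\alpha,1/2)$, we define $\MP_{\alpha,\beta}\coloneqq\MP(F,1/2)$. In particular $\MP_{0,1/2}=\MP(\li,1/2)$.

If $\beta>\max(\alpha,1/2)$, we add progressions which are too long to be harmless. Let $L_{k}=\lfloor\e^{\beta k}\rfloor$, and let $k_{0}\ge1$ be least such that $L_{k}\le(\e^{k}-1)/(2k)$ for all $k\ge k_{0}$. Put
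\[
	\MQ\coloneqq\bigl\{\exp(k+j/L_{k}):k\ge k_{0},\ 0\le j<L_{k}\bigr\}.
\]
Let $F_{\MQ}$ have density $L_{k}/v$ on $[\e^{k},\e^{k+1})$ for $k\ge k_{0}$, and density zero before $\e^{k_{0}}$. The counting function of $\MQ$ is $F_{\MQ}(x)+O(1)\ll x^{\beta}$. In the present case $\delta=0$, so the derivative of $F(\e^{u})$ is at least $(\e^{u}-1)/(2u)$. Hence $F-F_{\MQ}$ is again a tame template, and we define
\[
	\MP_{\alpha,\beta}\coloneqq\MQ\cup\MP(F-F_{\MQ},1/2).
\]

For the rest of this section $\MP=\MP_{\alpha,\beta}$, and $J$ and $R$ refer to the template $F$. In both cases Theorem \ref{th: approximation}, with a trivial estimate for the contribution of $\MQ$ and $F_{\MQ}$, shows that
\begin{equation}
\label{eq: input}
	\pi_{\MP}(x)=F(x)+O(\log x)\quad(x\ge1),\qquad\text{and \eqref{eq: J bound} holds with }\kappa=\beta.
\end{equation}

\begin{proof}[Proof of Theorems \ref{th: RH} and \ref{th: alpha beta}]
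We start with the primes. Let $\Pi_{0}$ be defined like $F$, with $\Li$ in place of $\li$. Then $\Pi_{0}(x)=\sum_{\nu\ge1}F(x^{1/\nu})/\nu$, and by \eqref{eq: input}
\begin{equation}
\label{eq: Pi}
	\Pi(x)-\Pi_{0}(x)\ll\sum_{\nu\ge1}\frac{\log x}{\nu^{2}}\ll\log x.
\end{equation}
Partial summation and \eqref{eq: Li} give $\psi(x)=x+O(\log^{2}x)$ if $\alpha=0$, and otherwise
\[
	\psi(x)=x+\frac{x^{z}}{z}-\delta\frac{x^{\alpha}}{\alpha}+O(\log^{2}x).
\]
So the exponent for the primes is exactly $\alpha$. (When $\alpha=0$, the jumps of $\psi$ exclude a negative exponent.)

We turn to the upper bound for the integers. By \eqref{eq: Li} and \eqref{eq: Pi},
\[
	\zeta_{\MP}(s)=E(s)\e^{Z(s)},\qquad Z(s)\coloneqq\int_{1}^{\infty}x^{-s}\dif\bigl(\Pi(x)-\Pi_{0}(x)\bigr),
\]
where $Z$ is holomorphic for $\sigma>0$. In particular $\zeta_{\MP}$ has a simple pole at $s=1$ with residue $a>0$. The total variation of $\Pi_{0}-F$ on $[1,x]$ is $O(\sqrt{x})$. In view of \eqref{eq: log zeta}, this shows that
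\begin{equation}
\label{eq: Z-R}
	Z(s)-R(s)\ll1\qquad\text{in every half plane }\sigma\ge\sigma_{0}>1/2.
\end{equation}
Let $\beta<\sigma_{0}<1$. By Lemma \ref{lem: R} we have $\e^{\pm Z(s)}\ll(|t|+3)^{\eps}$ for $\sigma_{0}\le\sigma\le2$. Lemma \ref{lem: Perron} now gives $N(x)=ax+O(x^{\beta+\eps})$, as $\sigma_{0}$ may be taken arbitrarily close to $\beta$.

For $\alpha=0$ and $\beta=1/2$, that lemma also applies to the non-decreasing function $N+M$, whose transform is $\zeta_{\MP}+1/\zeta_{\MP}$. Hence $M(x)\ll x^{1/2+\eps}$.

It remains to rule out an estimate $N(x)=ax+O(x^{\beta'})$ with $0<\beta'<\beta$. Such an estimate would make
\begin{equation}
\label{eq: continuation}
	\zeta_{\MP}(s)-\frac{as}{s-1}=s\int_{1}^{\infty}\bigl(N(x)-ax\bigr)x^{-s-1}\dif x
\end{equation}
holomorphic for $\sigma>\beta'$. If $\beta\le\alpha$, this is impossible because $E$ has a pole at $s=\beta$. If $\alpha<\beta=1/2$, the estimate contradicts \eqref{eq: Hilberdink}.

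In the last case we may assume that $\max(\alpha,1/2)<\beta'<\beta$. Fix $\beta'<\sigma_{2}<\sigma_{1}<\beta$. By \eqref{eq: continuation}, $\Re Z(s)\le\log|t|+O(1)$ for $\sigma_{2}\le\sigma\le4$ and $|t|\ge1$. Also $Z(2+\I t)\ll1$. We apply the Borel--Carath\'eodory inequality to the discs with centre $2+\I t$ and radii $2-\sigma_{1}<2-\sigma_{2}$. Together with \eqref{eq: Z-R} it yields
\[
	R(s)\ll\log(|t|+3),\qquad\sigma_{1}\le\sigma\le2.
\]
Let $W$ be smooth with compact support in $(0,1)$ and $\int W=1$, and put $\widetilde{W}(s)=\int W(u)\e^{su}\dif u$. Let $t_{k}=2\pi L_{k}$. Mellin inversion on $\sigma=2$, followed by a shift of the contour, gives
\begin{multline}
\label{eq: test}
	\int_{1}^{\infty}W(\log x-k)\,x^{-\I t_{k}}\dif\bigl(\pi_{\MP}(x)-F(x)\bigr)\\
	=\frac{1}{2\pi\I}\int_{\sigma_{1}-\I\infty}^{\sigma_{1}+\I\infty}R(s+\I t_{k})\e^{ks}\widetilde{W}(s)\dif s\ll k\e^{\sigma_{1}k}.
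\end{multline}

We now evaluate the left-hand side directly, for large $k$. Every $p\in\MQ$ in $[\e^{k},\e^{k+1})$ has $p^{-\I t_{k}}=1$, so $\MQ$ contributes $\sum_{j}W(j/L_{k})=L_{k}+O(1)$. The contribution of $F_{\MQ}$ is $-L_{k}\widetilde{W}(-\I t_{k})=O(1)$. What is left is the difference between $\MP(F-F_{\MQ},1/2)$ and its own template. By Theorem \ref{th: approximation} and partial summation, it contributes $O(k^{2}\e^{k/2})$. The left-hand side of \eqref{eq: test} is therefore asymptotic to $\e^{\beta k}$. As $\sigma_{1}<\beta$, this is a contradiction.
\end{proof}

\section{An example with large oscillation}
\label{sec: oscillation}

We now prove Theorem \ref{th: oscillation}. The template is modelled on that of \cite{DMV} (see also \cite[Chapter 17]{DZ}), in which each zero of the zeta function is supplied by a rescaled copy of one entire function. To control the variation term in \eqref{eq: approximation}, we lower the frequencies and use a narrower kernel.

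Put $\sigma_{0}=1/3+\theta/2$, so that $2/3<\sigma_{0}<\theta$. Let
\[
	\eta\coloneqq3\sigma_{0}-2\in(0,1),\qquad B\coloneqq\log(16/\eta),\qquad \nu\coloneqq3(1+\eta)(1-\sigma_{0})=1-\eta^{2}.
\]
Let $\chi$ be the uniform probability density on $[1,1+\eta)$, and define
\[
	G(z)\coloneqq1-\int\chi(v)\e^{-zv}\dif v,\qquad w(v)\coloneqq v\sum_{n\ge1}\frac{\chi^{\ast n}(v)}{n},
\]
where $\ast$ is additive convolution. Expanding the logarithm, we get
\begin{equation}
\label{eq: log G}
	\log G(z)=-\int_{0}^{\infty}w(v)\e^{-zv}\frac{\mathrm{d}v}{v},\qquad\Re z>0.
\end{equation}

\begin{lemma}
\label{lem: w}
The function $w$ vanishes on $[0,1)$ and satisfies $0\le w\le2/\eta$. Its variation on $[0,V]$ is $O(V+1)$, and $w(v)\to1$ as $v\to\infty$.
\end{lemma}

\begin{proof}
Let $g(v)=v\chi(v)$, and let $\mathcal{U}=\sum_{n\ge0}\chi^{\ast n}$ be the renewal measure of $\chi$. Since $v\chi^{\ast n}(v)=n\,(g\ast\chi^{\ast(n-1)})(v)$, we have $w=g\ast\mathcal{U}$. The steps of the renewal process are at least $1$, so an interval of length less than $1$ has $\mathcal{U}$-measure at most $1$. This gives the bounds for $w$ and for its variation. By the key renewal theorem \cite[Section XI.1]{Feller}, $w(v)$ tends to $\int g$ divided by the mean of $\chi$, which is $1$.
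\end{proof}

For $k\ge1$ we set
\[
	l_{k}=4^{k},\qquad\gamma_{k}=\e^{l_{k}/3},\qquad\rho_{k}=1-\frac{B}{l_{k}}+\I\gamma_{k},\qquad\varphi_{k}(u)=w(u/l_{k})\e^{-Bu/l_{k}}.
\]
The template is $F(x)=\int_{1}^{x}f(v)\dif v$, where
\begin{equation}
\label{eq: DMV template}
	f(\e^{u})\coloneqq\frac{1}{u}\biggl(1-\e^{-u}-2\sum_{k\ge1}\varphi_{k}(u)\cos(\gamma_{k}u)\biggr).
\end{equation}
Only the terms with $l_{k}\le u$ are non-zero, so the sum vanishes for $u<4$. Furthermore,
\[
	2\sum_{k\ge1}\varphi_{k}(u)\le\frac{4}{\eta}\sum_{j\ge0}\e^{-4^{j}B}\le\frac{8}{\eta}\e^{-B}=\frac12.
\]
Hence $f$ is positive and bounded, and $F$ is unbounded. By Lemma \ref{lem: w}, the variation of $f$ on $[1,x]$ is
\[
	\ll1+\log x\sum_{l_{k}\le\log x}\gamma_{k}\ll x^{1/3}\log x,\qquad x\ge2.
\]
Theorem \ref{th: approximation} thus shows that $\MP=\MP(F,2/3)$ satisfies \eqref{eq: J bound} with $\kappa=2/3$.

\subsection*{Asymptotics of $N$}
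By \eqref{eq: Li} and \eqref{eq: log G}, for $\sigma>1$,
\begin{equation}
\label{eq: product}
	\exp\biggl(\int_{1}^{\infty}x^{-s}\dif F(x)\biggr)=\frac{s}{s-1}\prod_{k\ge1}G\bigl(l_{k}(s-\rho_{k})\bigr)G\bigl(l_{k}(s-\overline{\rho}_{k})\bigr).
\end{equation}
If $\Re z\ge-y$ with $y\ge0$, then $|G(z)-1|\le\e^{(1+\eta)y}\min\bigl(1,\,2/(\eta|z|)\bigr)$. For $\sigma\ge\sigma_{0}$ we deduce that
\[
	G\bigl(l_{k}(s-\rho_{k})\bigr)-1\ll\frac{\gamma_{k}^{\nu}}{1+|t-\gamma_{k}|},
\]
and the same holds for $\overline{\rho}_{k}$ with $t+\gamma_{k}$ in place of $t-\gamma_{k}$. Since $\nu<1$, the product converges locally uniformly for $\sigma\ge\sigma_{0}$, and for the same reason in a slightly larger half plane. It is positive at $s=1$, because $G$ has no zeros with $\Re z>0$.

The intervals $(\gamma_{k}/2,3\gamma_{k}/2)$ are disjoint, and $\sum_{k}\gamma_{k}^{\nu-1}<\infty$. So the product is $\ll1+\gamma_{k}^{\nu}/\bigl(1+\bigl||t|-\gamma_{k}\bigr|\bigr)$ if $|t|$ lies in the $k$th interval, and it is bounded if $|t|$ lies in none of them. In particular it is $O(|t|^{\nu})$ for $|t|\ge1$, and the integral of its modulus over $T\le t\le2T$ is $O(T)$.

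By \eqref{eq: log zeta} and Lemma \ref{lem: R}, $\zeta_{\MP}$ differs from \eqref{eq: product} by a holomorphic factor which is positive at $s=1$ and is $O((|t|+3)^{\eps})$ for $\sigma_{0}\le\sigma\le2$. Lemma \ref{lem: Perron} therefore gives $N(x)=ax+O(x^{\theta})$ with $a>0$.

\subsection*{Oscillation of $\psi$}
Let $\Delta(u)=\int_{1}^{\e^{u}}\log v\dif F(v)-\e^{u}$. The case $t=0$ of \eqref{eq: J bound} gives
\begin{equation}
\label{eq: psi Delta}
	\psi(x)-x=\Delta(\log x)+O(x^{2/3}\log^{3}x).
\end{equation}
For large $k$, choose $u_{k}=l_{k}^{2}/(2B)+O(1)$ such that $\cos(\gamma_{k}u)\ge0$ on the interval $K=[u_{k},u_{k}+\pi/\gamma_{k}]$. By \eqref{eq: DMV template}, the increment of $\Delta$ over $K$ is
\[
	-\frac{\pi}{\gamma_{k}}-2\sum_{j\ge1}T_{j},\qquad T_{j}\coloneqq\int_{K}\e^{u}\varphi_{j}(u)\cos(\gamma_{j}u)\dif u.
\]
Since $w(v)\to1$, we have $T_{k}\asymp\e^{u_{k}-l_{k}/2}/\gamma_{k}$. For $j<k$ we have $\varphi_{j}(u)\ll\e^{-4Bu/l_{k}}\ll\e^{-2l_{k}}$ on $K$, so that
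\[
	\sum_{j<k}T_{j}\ll k\,\e^{u_{k}-2l_{k}}/\gamma_{k}.
\]
For $j>k$, Lemma \ref{lem: w} shows that both the supremum and the variation of $\e^{u}\varphi_{j}(u)$ on $K$ are $O(u_{k}\e^{u_{k}})$. We integrate by parts and use $\gamma_{k+1}=\e^{l_{k}}\gamma_{k}$ to get
\[
	\sum_{j>k}T_{j}\ll u_{k}\e^{u_{k}}\sum_{j>k}\frac{1}{\gamma_{j}}\ll l_{k}^{2}\,\e^{u_{k}-l_{k}}/\gamma_{k}.
\]
The term $T_{k}$ therefore dominates, and $|\Delta(u)|\gg\e^{u-5l_{k}/6}$ at one of the endpoints $u$ of $K$. At that point $l_{k}=\sqrt{2Bu}+O(1)$. By \eqref{eq: psi Delta},
\[
	\psi(x)-x=\Omega\Bigl(x\exp\Bigl(-\frac56\sqrt{2B\log x}\Bigr)\Bigr),
\]
which completes the proof of Theorem \ref{th: oscillation}.

\begin{thebibliography}{99}

\bibitem{AIKPS} M.~Ajtai, H.~Iwaniec, J.~Koml\'os, J.~Pintz, E.~Szemer\'edi, \emph{Construction of a thin set with small Fourier coefficients}, Bull. London Math. Soc. \textbf{22} (1990), 583--590.

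\bibitem{Beurling} A.~Beurling, \emph{Analyse de la loi asymptotique de la distribution des nombres premiers g\'en\'eralis\'es. I}, Acta Math. \textbf{68} (1937), 255--291.

\bibitem{BDFKK} J.~Bourgain, S.~J.~Dilworth, K.~Ford, S.~Konyagin, D.~Kutzarova, \emph{Explicit constructions of RIP matrices and related problems}, Duke Math. J. \textbf{159} (2011), 145--185.

\bibitem{BDR} F.~Broucke, G.~Debruyne, Sz.~Gy.~R\'ev\'esz, \emph{Some examples of well-behaved Beurling number systems}, arXiv:2309.01567.

\bibitem{BDV} F.~Broucke, G.~Debruyne, J.~Vindas, \emph{The optimal Malliavin-type remainder for Beurling generalized integers}, arXiv:2109.08509.

\bibitem{BV} F.~Broucke, J.~Vindas, \emph{A new generalized prime random approximation procedure and some of its applications}, arXiv:2102.08478.

\bibitem{BW} F.~Broucke, S.~Weish\"aupl, \emph{On the Lindel\"of hypothesis for general sequences}, arXiv:2307.00239.

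\bibitem{DMV} H.~G.~Diamond, H.~L.~Montgomery, U.~M.~A.~Vorhauer, \emph{Beurling primes with large oscillation}, Math. Ann. \textbf{334} (2006), 1--36.

\bibitem{DZ} H.~G.~Diamond, W.-B.~Zhang, \emph{Beurling generalized numbers}, Math. Surveys Monogr. 213, Amer. Math. Soc., Providence, RI, 2016.

\bibitem{Feller} W.~Feller, \emph{An introduction to probability theory and its applications}, Vol.~II, 2nd ed., Wiley, New York, 1971.

\bibitem{GGL} S.~M.~Gonek, S.~W.~Graham, Y.~Lee, \emph{The Lindel\"of hypothesis for primes is equivalent to the Riemann hypothesis}, Proc. Amer. Math. Soc. \textbf{148} (2020), 2863--2875.

\bibitem{Hilberdink} T.~W.~Hilberdink, \emph{Well-behaved Beurling primes and integers}, J. Number Theory \textbf{112} (2005), 332--344.

\bibitem{Kaufman} R.~Kaufman, \emph{On the theorem of Jarn\'ik and Besicovitch}, Acta Arith. \textbf{39} (1981), 265--267.

\bibitem{Landau} E.~Landau, \emph{Neuer Beweis des Primzahlsatzes und Beweis des Primidealsatzes}, Math. Ann. \textbf{56} (1903), 645--670.

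\bibitem{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026.

\bibitem{Zhang} W.-B.~Zhang, \emph{Beurling primes with RH and Beurling primes with large oscillation}, Math. Ann. \textbf{337} (2007), 671--704.

\end{thebibliography}

\end{document}
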